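\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\def\D{{\mathfrak D}} \def\H{{\mathcal H}} \def\M{{\mathcal M}} \def\N{{\mathcal N}}
\def\I{{\mathcal I}} \def\V{{\mathcal V}} \def\R{\mathbb{R}} \def\A{\mathsf{A}}
\def\eps{\varepsilon} \def\e{{\rm e}} \def\d{{\rm d}} \def\i{{\rm i}}
\def\l{\langle} \def\r{\rangle} \def\loc{{\rm loc}}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\bs{\mathbf s} \def\bb{\mathbf b} \def\ba{\mathbf a} \def\bd{\mathbf d} \def\bS{\mathbf S}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Geometrically exact beams]
{On the global stability of geometrically exact beams\\ with hyperbolic heat conduction}
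\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar motions of a geometrically exact thermoelastic cantilever whose temperatures obey the Gurtin-Pipkin or the Maxwell-Cattaneo law. There is no mechanical damping, and no restriction on the size of displacements and rotations. The linearizations at rest are the thermoelastic Bresse and Timoshenko systems. First, we prove that every solution of finite energy converges to rest in the energy norm, whatever the coefficients. Second, we show that the convergence is exponential on bounded sets if and only if a stability number of the linear theory vanishes, the axial number being relevant only for curved beams. Finally, in all the remaining cases, regular data of any size decay like $t^{-1/2}$, and this rate is optimal. The stability classification of the linear systems thus holds for the nonlinear beam, with large data.
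\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preamble}
The Bresse and Timoshenko systems describe small vibrations. A planar beam undergoing large displacements and rotations is described by the geometrically exact model of E.~Reissner \cite{REI} (see also \cite{SIM}). Let $r(x,t)\in\mathbb C$ be the position of the centerline, where $x\in(0,\ell)$, and let $\e^{\i\theta(x,t)}$ be the normal to the cross-section. At rest, $\theta=\theta_0(x)$ and $r_x=\e^{\i\theta_0}$. The initial curvature $l=\theta_0'$ is any function in $C^1([0,\ell])$. The rotation $\psi$ and the axial, shear and bending strains $\eps,\sigma,\kappa$ are defined by
$$
\psi=\theta_0-\theta,\qquad \e^{-\i\theta}r_x=1+\eps+\i\sigma,\qquad \kappa=\psi_x .
$$
As in the theory of J.E.~Lagnese, G.~Leugering and E.J.P.G.~Schmidt \cite{LLS}, two temperatures $\xi$ and $\vartheta$ act on the axial force and on the bending moment:
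$$
N=k_0\eps-\gamma\xi,\qquad Q=k\sigma,\qquad M=b\kappa-\gamma\vartheta .
$$
Denoting the heat fluxes by $p$ and $q$, the balance laws are
\begin{equation}\label{GE}
\begin{cases}
\rho_1 r_{tt}=\big(\e^{\i\theta}(N+\i Q)\big)_x,\\
\rho_2\psi_{tt}=M_x-(1+\eps)Q+\sigma N,\\
\rho_3\vartheta_t+p_x+\gamma\kappa_t=0,\\
\rho_3\xi_t+q_x+\gamma\eps_t=0 .
\end{cases}
\end{equation}
We close the system either with the Gurtin-Pipkin (GP) law \cite{GP}
\begin{equation}\label{GPlaw}
p(t)=-\varpi\int_0^\infty g(s)\vartheta_x(t-s)\,\d s,\qquad
q(t)=-\varpi\int_0^\infty h(s)\xi_x(t-s)\,\d s,
\end{equation}
or with the Maxwell-Cattaneo (MC) law
\begin{equation}\label{MClaw}
\varsigma\varpi p_t+p+\varpi\vartheta_x=0,\qquad \tau\varpi q_t+q+\varpi\xi_x=0 .
\end{equation}
The constants $\rho_1,\rho_2,\rho_3,k,k_0,b,\gamma,\varpi,\varsigma,\tau$ are positive and otherwise arbitrary. One end is clamped and insulated, while the other is free and kept at the reference temperature:
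\begin{equation}\label{BC}
r=\psi=p=q=0\ \text{ at } x=0,\qquad N=Q=M=\vartheta=\xi=0\ \text{ at } x=\ell .
\end{equation}

\begin{remark}
Write the displacement from rest as $\e^{\i\theta_0}(w+\i\varphi)$. To first order, $\eps=w_x-l\varphi$ and $\sigma=\varphi_x+\psi+lw$. For constant $l>0$, the linearized equations are then the Bresse-Gurtin-Pipkin and Bresse-Maxwell-Cattaneo systems of \cite{DO}. For $l=0$ they split into the corresponding Timoshenko systems and a thermoelastic rod.
\end{remark}

\subsection{Stability of the linearized systems}
Heat conduction acts directly on bending and extension, but not on shear. Whether it suffices to stop the beam, and how fast, has been studied at length in the linear theory. Under the Fourier law, exponential stability requires an equality between wave speeds \cite{LIU,RR}. Hyperbolic laws change that condition, as shown in \cite{DP,SR,SAM} for straight beams and in \cite{DO,LS} for curved ones. Put
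$$
a_g=\varpi g(0),\quad a_h=\varpi h(0)\quad\text{(GP)},\qquad
a_g=1/\varsigma,\quad a_h=1/\tau\quad\text{(MC)}.
$$
For both laws, the stability numbers are
$$
\chi_g=\Big(\frac{\rho_3}{a_g}-\frac{\rho_1}{k}\Big)\Big(b-\frac{k\rho_2}{\rho_1}\Big)+\frac{\gamma^2}{a_g},
\qquad
\chi_h=\Big(\frac{\rho_3}{a_h}-\frac{\rho_1}{k}\Big)(k_0-k)+\frac{\gamma^2}{a_h}.
$$
For constant $l>0$ and Dirichlet-Neumann boundary conditions, F.~Dell'Oro \cite{DO} proved that the linear semigroup is exponentially stable exactly when $\chi_g\chi_h=0$, and that otherwise regular solutions decay at the optimal rate $t^{-1/2}$. For the Timoshenko system, the same holds with $\chi_g$ in place of the product. Among the later linear results we mention \cite{ZH}, on a model with one temperature, and \cite{LIM}, on clamped ends under the Fourier law.

\subsection{Nonlinear beams}
Nonlinear thermoelastic Timoshenko systems have been treated for small smooth data, either with equal wave speeds \cite{RR} or with additional friction \cite{MPS}. Large data and purely thermal dissipation have been handled for von K\'arm\'an and extensible models without shear \cite{BT,GNPP}. For isothermal geometrically exact beams, C.~Rodriguez and G.~Leugering \cite{RL} obtained local exponential stabilization by a boundary feedback. Global well-posedness at finite energy for the undamped isothermal beam was proved very recently by E.~Thys et al.\ \cite{THY}. We know of no earlier result on the decay of a geometrically exact beam under heat conduction alone.

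\subsection{Main results}
Problem \eqref{GE}--\eqref{BC} generates a nonlinear semigroup $\Sigma(t)$ on the energy space. We call the beam \emph{resonant} if
\begin{equation}\label{RES}
\chi_g=0,\qquad\text{or}\qquad \chi_h=0\ \text{ and }\ l\not\equiv0,
\end{equation}
and \emph{nonresonant} otherwise. The following facts hold for both thermal laws.

\subsection*{I}
Every solution of finite energy converges to rest in the energy norm, for all values of the coefficients.

\subsection*{II}
If the beam is resonant, the convergence is exponential on every bounded set, with a rate independent of the set. Otherwise, it is not uniform on any ball centered at zero.

\subsection*{III}
Every bounded set of regular data decays at least like $t^{-1/2}$. For nonresonant beams this rate is optimal.

\subsection*{Plan of the paper}
Section~\ref{s:com} discusses the method and the scope of the results. Notation and precise statements are in Sections~\ref{s:not} and \ref{s:stat}. Sections~\ref{s:char}--\ref{s:int} contain the well-posedness and the estimates valid for all beams. The resonant case is settled in Section~\ref{s:exp}, and the nonresonant one in Sections~\ref{s:non}--\ref{s:opt}.

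\section{Comments, Comparisons and Extensions}\label{s:com}

\subsection*{I}
The main difficulty is the nonresonant case, which is the generic one. There the linear semigroup does not tend to zero in norm. Its decay rate costs one derivative and is not integrable, and the nonlinearity does not map the energy space into itself. Hence the usual principle of linearized stability does not apply. Nor does the invariance principle, since trajectories are not known in advance to be precompact. One has to rule out that the nonlinearity moves energy to shear waves of ever higher frequency, on which the damping is ever weaker.

\subsection*{II}
The resolvent estimates of \cite{DO} are replaced here by an argument in the time domain, with three ingredients.
\begin{itemize}
\item The bending and axial variables, and a primitive $\bS$ of the shear variables, are square integrable in time for data of any size. The key multiplier is the momentum of the portion $(x,\ell)$ of the beam, written in the moving frame.
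\item Every cubic term in the energy balance of a difference of solutions has one shear, one bending and one axial factor. Such a term is integrable in time when its factors travel at different speeds.
\item The remaining terms couple a shear wave with two copies of $\bS$. They cancel to leading order, because a free shear wave in a cantilever changes sign after one round trip.
\end{itemize}

\subsection*{III}
Several tools are borrowed. The intrinsic form of the beam equations is that of \cite{HOD,RL}, and the treatment of memory is due to C.M.~Dafermos \cite{DAF}. The estimate for products of waves with different speeds goes back to L.~Tartar \cite{TAR}. The relevance of his null condition to isothermal beams was noted in \cite{RL} and exploited in \cite{THY}; our Theorem~\ref{WP} adapts the latter argument and is only a preliminary step. Nonresonant quadratic terms are combined with partial dissipation, in a different setting, in \cite{BN}. The substitution in Section~\ref{s:non} is the classical decoupling of waves with distinct speeds. Deducing polynomial decay from integral estimates on time derivatives is a standard device in indirect stabilization \cite{ACK}.

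\subsection*{IV}
The nonlinearity of \eqref{GE} is purely geometric. The constitutive laws are linear and, as usual for this model, no constraint such as $1+\eps>0$ is imposed. Our proofs use the boundary conditions \eqref{BC}, which differ from those of \cite{DO}. Some restriction is necessary, since a beam clamped at both ends may have several equilibria. External loads, spatial motions and the Fourier law are not treated.

\section{Notation}\label{s:not}

We write $\|\cdot\|$ and $\l\cdot,\cdot\r$ for the norm and the inner product of the real space $L^2=L^2(0,\ell)$, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the norms of $L^1$ and $L^\infty$. The letter $J=[t_0,t_1]$ denotes a compact time interval. The symbols $\iint$ and $\|\cdot\|_J$ stand for the integral and the $L^2$-norm on $(0,\ell)\times J$. We use the mutually adjoint operators
$$
Iz(x)=\int_0^x z,\qquad I^*z(x)=\int_x^\ell z .
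$$
A constant $c$ depends only on the structural quantities, and a constant $c_R$ may also depend on $R$. Neither depends on $J$.

\section{Rigorous Statements}\label{s:stat}

\subsection{Assumptions on the kernels}
As in \cite{DO}, we take $g(s)=\int_s^\infty\mu$ and $h(s)=\int_s^\infty\nu$. The functions $\mu,\nu:(0,\infty)\to(0,\infty)$ are bounded, absolutely continuous, and satisfy
$$
\mu'+\delta_\mu\mu\le0,\qquad \nu'+\delta_\nu\nu\le0
$$
almost everywhere, for some $\delta_\mu,\delta_\nu>0$.

\subsection{The intrinsic system}
In terms of the velocities $\Psi=\psi_t$ and $V=W+\i\Phi=\e^{-\i\theta}r_t$, system \eqref{GE} becomes
\begin{equation}\label{INT}
\begin{aligned}
&\sigma_t=\Phi_x+\Psi+lW+F_\sigma, &&\rho_1\Phi_t=Q_x+lN+\rho_1F_\Phi,\\
&\kappa_t=\Psi_x, &&\rho_2\Psi_t=M_x-Q+\rho_2F_\Psi,\\
&\eps_t=W_x-l\Phi+F_\eps, &&\rho_1W_t=N_x-lQ+\rho_1F_W,\\
&(\rho_3\vartheta+\gamma\kappa)_t=-p_x,\qquad &&(\rho_3\xi+\gamma\eps)_t=-q_x,
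\end{aligned}
\end{equation}
where
\begin{equation}\label{NL}
\begin{gathered}
F_\sigma=\Psi\eps-\kappa W,\qquad F_\Phi=\Psi W-\frac{\kappa N}{\rho_1},\qquad
F_\Psi=\frac{\sigma N-\eps Q}{\rho_2},\\
F_\eps=\kappa\Phi-\Psi\sigma,\qquad F_W=\frac{\kappa Q}{\rho_1}-\Psi\Phi .
\end{gathered}
\end{equation}
We collect the unknowns in the \emph{field} $y=(\bs;\bb;\ba)\in\R^{10}$, whose shear, bending and axial blocks are
$$
\bs=(\sigma,\Phi),\qquad \bb=(\kappa,\Psi,\vartheta,p),\qquad \ba=(\eps,W,\xi,q).
$$
Blocks are extended by zero to vectors of $\R^{10}$, and we put $\bd=\bb+\ba$. We shall also consider \eqref{INT} with arbitrary $F_\sigma,\dots,F_W$. A \emph{source} is a function in $L^2(J;L^2)$ of the form
$$
F=\big(F_\sigma,F_\Phi;\ 0,F_\Psi,0,0;\ F_\eps,F_W,-\gamma F_\eps/\rho_3,0\big).
$$
Its blocks are $F_\bs,F_\bb,F_\ba$. The choice \eqref{NL} is written $F=B(y)$, and $B(\cdot,\cdot)$ is the symmetric bilinear map with $B(y,y)=B(y)$.

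\subsection{Phase spaces}
Let $H^1_\ell=\{z\in H^1:z(\ell)=0\}$, with norm $\|z_x\|$. For the GP law we use the memory spaces $\M=L^2_\mu(0,\infty;H^1_\ell)$ and $\N=L^2_\nu(0,\infty;H^1_\ell)$. The integrated past histories $\eta\in\M$ of $\vartheta$ and $\zeta\in\N$ of $\xi$ turn \eqref{GPlaw} into
\begin{equation}\label{HIS}
\eta_t=-\eta_s+\vartheta,\quad \zeta_t=-\zeta_s+\xi,\quad
p=-\varpi\int_0^\infty\!\mu\,\eta_x\,\d s,\quad q=-\varpi\int_0^\infty\!\nu\,\zeta_x\,\d s .
\end{equation}
The state is $u=(\sigma,\Phi;\kappa,\Psi,\vartheta,\eta;\eps,W,\xi,\zeta)$, and $\H$ is the Hilbert space normed by
\begin{align*}
\|u\|_\H^2&=k\|\sigma\|^2+\rho_1\|\Phi\|^2+b\|\kappa\|^2+\rho_2\|\Psi\|^2+k_0\|\eps\|^2+\rho_1\|W\|^2\\
&\quad+\rho_3\|\vartheta\|^2+\rho_3\|\xi\|^2+\varpi\|\eta\|_\M^2+\varpi\|\zeta\|_\N^2 .
\end{align*}
For the MC law we take $u=y$, and replace the last two terms by $\varsigma\|p\|^2+\tau\|q\|^2$. In both cases the field satisfies $\|y\|\le c\|u\|_\H$, and sources can be viewed as $\H$-valued functions.

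\subsection{The semigroup}
System \eqref{INT}, together with \eqref{HIS} or \eqref{MClaw}, has the form $u_t=\A u+F$ with $\A$ linear. The domain $\D(\A)$ consists of the states with $y\in H^1$ and
$$
\Phi=\Psi=W=p=q=0\ \text{ at }x=0,\qquad \sigma=\kappa=\eps=\vartheta=\xi=0\ \text{ at }x=\ell .
$$
For the GP law we also require that $\eta_s\in\M$, $\zeta_s\in\N$, and that $\eta,\zeta$ vanish at $s=0$. We set $\|u\|_\A=\|u\|_\H+\|\A u\|_\H$. Integration by parts (see \cite{GRP} for the memory terms) gives $2\l\A u,u\r_\H=-\Gamma$, where
$$
\Gamma=-\varpi\int_0^\infty\big(\mu'\|\eta_x\|^2+\nu'\|\zeta_x\|^2\big)\d s\quad\text{(GP)},\qquad
\Gamma=\frac2\varpi\big(\|p\|^2+\|q\|^2\big)\quad\text{(MC)}.
$$
Up to a bounded skew-adjoint term, $\A$ splits into a wave equation and two thermoelastic rods. For each of them, the range condition of the Lumer-Phillips theorem follows in the standard way from the Lax-Milgram lemma. Hence $\A$ generates a contraction semigroup $\e^{t\A}$.

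Given a source $F$, an \emph{$F$-solution} on $J$ is a function $u\in C(J;\H)$ such that
\begin{equation}\label{DUH}
u(t)=\e^{(t-t_0)\A}u(t_0)+\int_{t_0}^t\e^{(t-t')\A}F(t')\,\d t' .
\end{equation}
A \emph{finite-energy solution} is a function $u\in C([0,\infty);\H)$ such that, on every $J$, we have $B(y)\in L^2(J;L^2)$ and $u$ is a $B(y)$-solution.

\begin{theorem}\label{WP}
For every $u_0\in\H$ there is a unique finite-energy solution $u(t)=\Sigma(t)u_0$ with $u(0)=u_0$. It depends continuously on $u_0$ and satisfies
\begin{equation}\label{EN}
\|u(t)\|_\H^2+\int_0^t\Gamma=\|u_0\|_\H^2 .
\end{equation}
\end{theorem}

\subsection{The results}
Each statement holds for both thermal laws.

\begin{theorem}\label{STAB}
For every $u_0\in\H$ we have $\lim_{t\to\infty}\|\Sigma(t)u_0\|_\H=0$.
\end{theorem}

\begin{theorem}\label{EXP}
Assume \eqref{RES}. There is a structural constant $\omega>0$ such that, for every $R>0$,
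$$
\|\Sigma(t)u_0\|_\H\le c_R\,\e^{-\omega t}\|u_0\|_\H
\qquad\text{whenever } t\ge0 \text{ and }\|u_0\|_\H\le R .
$$
\end{theorem}

\begin{theorem}\label{POL}
For every $R>0$,
\begin{equation}\label{rate}
\|\Sigma(t)u_0\|_\H\le \frac{c_R}{\sqrt t}
\qquad\text{whenever } t>0,\ u_0\in\D(\A) \text{ and }\|u_0\|_\A\le R .
\end{equation}
If \eqref{RES} fails, then for every $R>0$
\begin{equation}\label{opt}
\liminf_{t\to\infty}\sqrt t\sup_{\|u_0\|_\A\le R}\|\Sigma(t)u_0\|_\H>0,
\qquad
\inf_{t\ge0}\ \sup_{\|u_0\|_\H\le R}\|\Sigma(t)u_0\|_\H>0 .
\end{equation}
\end{theorem}

\begin{corollary}
The following are equivalent: condition \eqref{RES}; exponential decay of $\Sigma(t)$ on every bounded set of $\H$; uniform decay of $\Sigma(t)$ on some neighborhood of zero.
\end{corollary}

\begin{remark}
The configuration is recovered from $\theta=\theta_0-I\kappa$ and $r=I(\e^{\i\theta}(1+\eps+\i\sigma))$. By Theorem~\ref{STAB}, $r$ and $\theta$ tend to their rest values in $H^1$, while velocities and temperatures tend to zero in $L^2$.
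\end{remark}

\section{Estimates along the Characteristics}\label{s:char}

Every $F$-solution satisfies the energy identity
\begin{equation}\label{ENF}
\|u(t)\|_\H^2+\int_{t_0}^t\Gamma=\|u(t_0)\|_\H^2+2\int_{t_0}^t\l F,u\r_\H ,
\end{equation}
as well as the equations
\begin{equation}\label{flux}
p_t+a_g\vartheta_x=f_p,\qquad q_t+a_h\xi_x=f_q .
\end{equation}
Here $f_p=-\varpi\int_0^\infty\mu'\eta_x\,\d s$ for the GP law, $f_p=-p/(\varsigma\varpi)$ for the MC law, and $f_q$ is defined likewise. The assumptions on the kernels give
\begin{equation}\label{gam}
\|p\|^2+\|q\|^2+\|f_p\|^2+\|f_q\|^2\le c\,\Gamma,\qquad \|u\|_\H^2\le c\,(\|y\|^2+\Gamma).
\end{equation}
Relations \eqref{ENF} and \eqref{flux} are direct computations if $u(t_0)\in\D(\A)$ and $F\in C^1(J;L^2)$, since then $u$ is classical. The general case follows by density. Indeed, \eqref{ENF} applied to differences shows that the approximating solutions converge in the norm $\sup_J\|u\|_\H+(\int_J\Gamma)^{1/2}$. The same approximation justifies the multiplier computations below.

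Let $f\in\R^{10}$ have entries $f_p,f_q$ in the positions of $p,q$, and zero elsewhere. Then
\begin{equation}\label{HYP}
y_t+\Lambda y_x=Cy+F+f,
\end{equation}
where
\begin{align*}
\Lambda y&=\Big(-\Phi,-\frac Q{\rho_1};\ -\Psi,-\frac M{\rho_2},\frac{p+\gamma\Psi}{\rho_3},a_g\vartheta;\
-W,-\frac N{\rho_1},\frac{q+\gamma W}{\rho_3},a_h\xi\Big),\\
Cy&=\Big(\Psi+lW,\frac{lN}{\rho_1};\ 0,-\frac Q{\rho_2},0,0;\ -l\Phi,-\frac{lQ}{\rho_1},\frac{\gamma l\Phi}{\rho_3},0\Big).
\end{align*}
Let $(\cdot,\cdot)$ be the inner product on $\R^{10}$ with weights
$$
k,\ \rho_1;\quad b,\ \rho_2,\ \rho_3,\ 1/a_g;\quad k_0,\ \rho_1,\ \rho_3,\ 1/a_h .
$$
Then $\Lambda$ is symmetric and block diagonal. The matrix $C$ is skew-symmetric and exchanges the shear block with the sum of the other two. For sources, $\l F,u\r_\H=\int_0^\ell(F,y)$. From \eqref{NL} we see that
\begin{equation}\label{cons}
(B(y),y)=0,
\end{equation}
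and that \emph{each block of $B(y)$ is bilinear in the other two blocks of $y$}.

We put $\lambda_0=\sqrt{k/\rho_1}$ and, for $\lambda\in\R$, we define the subspace
$$
\V_\lambda=\big\{y:\ \Phi=-\lambda\sigma,\ \ \Psi=-\lambda\kappa,\ \ W=-\lambda\eps,\ \ Q=\rho_1\lambda^2\sigma,\ \ N=\rho_1\lambda^2\eps\big\}.
$$

\begin{lemma}\label{ALG}
The following hold.
\begin{enumerate}
\item[(i)] The matrix $\Lambda$ is invertible, and every eigenvector of one of its blocks has nonzero strain entry. The shear block has eigenvalues $\pm\lambda_0$. These are eigenvalues of the bending block if and only if $\chi_g=0$, and of the axial block if and only if $\chi_h=0$.
\item[(ii)] We have $\ker(\Lambda-\lambda)\subset\V_\lambda$, and $B(v,v')=0$ for all $v,v'\in\V_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the bending block, the eigenvalue equations are
$$
\Psi=-\lambda\kappa,\qquad \gamma\vartheta=(b-\rho_2\lambda^2)\kappa,\qquad
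p=\lambda(\rho_3\vartheta+\gamma\kappa),\qquad a_g\vartheta=\lambda p .
$$
A nontrivial solution has $\kappa\ne0$, and exists exactly when $(b-\rho_2\lambda^2)(a_g-\rho_3\lambda^2)-\gamma^2\lambda^2=0$. This polynomial equals $ba_g$ at $0$, and $-a_gk\chi_g/\rho_1$ at $\pm\lambda_0$. The axial block is the same with $k_0,\rho_1,a_h$ in place of $b,\rho_2,a_g$, and the shear block is immediate. The inclusion in (ii) is read from the formula for $\Lambda$. Finally, all the expressions \eqref{NL} vanish on $\V_\lambda$, and we conclude by polarization.
\end{proof}

For an eigenvalue $\lambda$ of $\Lambda$ and a scalar function $z(x,t)$, extended by zero for $x\notin[0,\ell]$, we set
$$
L_\lambda=\partial_t+\lambda\partial_x,\qquad
[z]_{\lambda,J}^2=\int_\R\operatorname*{ess\,sup}_{t\in J}|z(\alpha+\lambda t,t)|^2\,\d\alpha .
$$
We denote by $[z]^\loc_{\lambda,J}$ the supremum of $[z]_{\lambda,J'}$ over the intervals $J'\subset J$ of length at most one.

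\begin{lemma}\label{TR}
The following hold.
\begin{enumerate}
\item[(i)] If $z\in C(J;L^2)$ and $L_\lambda z\in L^2(J;L^2)$, then
$$[z]_{\lambda,J}^2\le 2\sup_J\|z\|^2+c\|z\|_J^2+2\iint|z|\,|L_\lambda z| .$$
\item[(ii)] We have $\|z\|_J\le c[z]_{\lambda,J}$. If $z$ is continuous on $[0,\ell]\times J$, then $\int_J|z(x,t)|^2\d t\le c[z]^2_{\lambda,J}$ for every $x\in[0,\ell]$.
\item[(iii)] If $\lambda\ne\lambda'$, then $\|zz'\|_J\le c[z]_{\lambda,J}[z']^\loc_{\lambda',J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the segments cut on the lines $x=\alpha+\lambda t$ by the rectangle $[0,\ell]\times J$. On almost every segment, $\sup z^2$ is bounded by the value of $z^2$ at any point plus $2\int|z||L_\lambda z|\,\d t$. If the segment reaches $t=t_0$ or $t=t_1$, we use that endpoint. Otherwise it lasts a time $\ell/|\lambda|$, and we average over it. Integration in $\alpha$ gives (i). Item (ii) follows from the substitution $\alpha=x-\lambda t$ at fixed $x$.

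For (iii), split $J$ into intervals $J_n$ of length one, the last being possibly shorter. The change of variables $(x,t)\mapsto(x-\lambda t,x-\lambda't)$ gives
$$
\|zz'\|_{J_n}^2\le|\lambda-\lambda'|^{-1}[z]^2_{\lambda,J_n}[z']^2_{\lambda',J_n}.
$$
Each segment meets a bounded number of the $J_n$, so that $\sum_n[z]^2_{\lambda,J_n}\le c[z]^2_{\lambda,J}$.
\end{proof}

Fix an orthonormal basis $\{v_j\}$ of eigenvectors of $\Lambda$, each lying in one block. We call $v_\pm$ the two shear vectors, with eigenvalues $\pm\lambda_0$. The \emph{modes} of an $\R^{10}$-valued function $y$ are the scalar functions $(y,v_j)$, and the \emph{speed} of a mode is the corresponding eigenvalue. We write $[y]_J$ and $[y]_J^\loc$ for the sums of the above norms over the modes, each taken with its own speed. Lemmas~\ref{ALG}(ii) and \ref{TR}(iii) yield
\begin{equation}\label{BIL}
\|B(y,y')\|_J\le c\,[y]_J[y']_J^\loc .
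\end{equation}

Finally, we introduce the \emph{shear potential} and the \emph{reduced energy}
$$
\bS=(S_1,S_2)=\I\bs:=(I\sigma,-I^*\Phi),\qquad E=\|\bd\|^2+\|\bS\|^2 .
$$
Thus $\bS_x=\bs$ and $S_1(0)=S_2(\ell)=0$. Integrating the first line of \eqref{INT} and using the boundary conditions, we get
\begin{equation}\label{Seq}
\bS_t+\Lambda\bS_x=\I(C\bd+F_\bs).
\end{equation}
By Lemma~\ref{TR}(i), it follows that
\begin{equation}\label{Sest}
[\bS]_J^2\le c\sup_JE+c\int_J\big(E+\|F\|_1^2\big).
\end{equation}

\section{Proof of Theorem \ref{WP}}\label{s:wp}

If $|J|\le1$, then \eqref{ENF}, \eqref{HYP} and Lemma~\ref{TR}(i) give, for every $F$-solution,
\begin{equation}\label{loc}
\sup_J\|u\|_\H+[y]_J\le c\big(\|u(t_0)\|_\H+|J|^{1/2}\|F\|_J\big).
\end{equation}
Fix $u(t_0)$ of norm at most $R$, and consider the map $F\mapsto B(y)$ on sources. By \eqref{BIL} and \eqref{loc}, we have $\|B(y)\|_J\le c_*(R+|J|^{1/2}\|F\|_J)^2$ for a structural $c_*$. If $R|J|^{1/2}$ is small, the ball of radius $4c_*R^2$ is invariant. On this ball,
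$$
\|B(y)-B(y')\|_J=\|B(y-y',y+y')\|_J\le cR|J|^{1/2}\|F-F'\|_J .
$$
The contraction principle provides a solution on an interval whose length depends only on $R$. Identity \eqref{EN} follows from \eqref{ENF} and \eqref{cons}, so the construction can be iterated indefinitely.

Any finite-energy solution has $[y]_J<\infty$ by \eqref{loc}. Applying \eqref{loc} and \eqref{BIL} to the difference of two solutions on short intervals, we obtain uniqueness. The same argument, repeated a number of times depending on $R$, shows that two solutions of norm at most $R$ satisfy
\begin{equation}\label{LIP}
\sup_J\|u-u'\|_\H+[y-y']_J\le c_R\|u(t_0)-u'(t_0)\|_\H\qquad\text{if }|J|\le1 .
\end{equation}
This proves the theorem. \qed

\smallskip
We also record the time regularity of solutions with regular data.

\begin{lemma}\label{REG}
If $\|u_0\|_\A\le R$, then $\Sigma(\cdot)u_0:[0,T]\to\H$ is Lipschitz continuous, with a constant depending only on $R$ and $T$.
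\end{lemma}

\begin{proof}
By the closed graph theorem, the field $y_0$ of $u_0$ is bounded by $cR$ in $H^1$. Let $J=[0,\delta]$ with $\delta\le1$. From \eqref{DUH},
\begin{equation}\label{reg}
\sup_J\|u-u_0\|_\H\le R\delta+\delta^{1/2}\|B(y)\|_J .
\end{equation}
By \eqref{BIL} and \eqref{LIP}, the right-hand side is at most $c_R\delta^{1/2}$. Since $\|(\partial_t+\Lambda\partial_x)(y-y_0)\|_J\le c_R$, Lemma~\ref{TR}(i) gives $[y-y_0]_J^2\le c_R\delta$. Writing $B(y)=B(y-y_0)+B(y_0,2y-y_0)$, we deduce that $\|B(y)\|_J\le c_R\delta^{1/2}$. Now \eqref{reg} yields $\|u(\delta)-u_0\|_\H\le c_R\delta$. It remains to apply \eqref{LIP} repeatedly to $u$ and $u(\cdot+\delta)$.
\end{proof}

\section{Integral Estimates for the Reduced Energy}\label{s:int}

In this section we show that the dissipation controls the reduced energy, with no smallness assumption and no condition on the wave speeds.

\begin{proposition}\label{OBS}
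Let $u$ be an $F$-solution on $J$. Then
\begin{equation}\label{obs1}
\int_JE\le c\sup_JE+c\int_J\big(\Gamma+\|F\|_1^2\big).
\end{equation}
If $F=B(y)$ and $\sup_J\|u\|_\H\le R$, then
\begin{equation}\label{obs2}
\int_JE\le c_R\sup_JE+c_R\int_J\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
We treat both cases at once. Let $\iota\in\{0,1\}$ and put
$$
G=F-\iota B(y),\qquad X^2=\int_JE,\qquad D^2=\sup_JE+\int_J\big(\Gamma+\|G\|_1^2\big).
$$
We prove that $X\le cD$, where in this proof the constants may depend on a bound for $\iota\sup_J\|u\|_\H$. Since $B:L^2\to L^1$ is continuous, we may assume that $u$ is classical.

Consider a function of $(x,t)$, or of $t$ alone, built from $u$. We call it \emph{controlled} if its $L^2$-norm is at most $c(X+D)$. We call it \emph{small} if, for every $\delta>0$, its $L^2$-norm is at most $\delta X+c_\delta D$. We write $A_1\approx A_2$ if $|\int_J(A_1-A_2)|\le\delta X^2+c_\delta D^2$ for every $\delta>0$. We shall use two rules. The inner product of a small function and a controlled one is $\approx0$. The time derivative of a functional bounded by $cE$ is $\approx0$.

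It suffices to show that $\bd$ and $\bS$ are small. By \eqref{gam}, the functions $p,q,f$ are small. Since $\|B(y)\|_1\le c\|y\|\|\bd\|$, the function $\|F\|_1$ is controlled. By \eqref{Sest} and Lemma~\ref{TR}(ii), so are the boundary values of $\bS$, and hence also $I\Phi=S_2-S_2(0)$ and $I^*\sigma=S_1(\ell)-S_1$.

\smallskip
\noindent\emph{Step 1: $\vartheta$, $\xi$ and $\Psi$ are small.}
Integrating \eqref{INT} in space, we find the controlled functions
\begin{gather*}
\rho_3I\vartheta_t=-p-\gamma\Psi,\qquad
\rho_3I\xi_t=-q-\gamma\big(W-I(l\Phi)+IF_\eps\big),\\
\rho_2I^*\Psi_t=-M-kI^*\sigma+\rho_2I^*F_\Psi .
\end{gather*}
Here we used $I(l\Phi)=lI\Phi-I(l'I\Phi)$. By \eqref{flux},
$$
0\approx\frac\d{\d t}\l I^*p,\vartheta\r=a_g\|\vartheta\|^2+\l I^*f_p,\vartheta\r+\l p,I\vartheta_t\r\approx a_g\|\vartheta\|^2 .
$$
Thus $\vartheta$ is small, and the same computation applies to $\xi$. Then
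$$
0\approx\rho_3\frac\d{\d t}\l I\vartheta,\Psi\r=-\l p+\gamma\Psi,\Psi\r+\rho_3\l\vartheta,I^*\Psi_t\r\approx-\gamma\|\Psi\|^2 .
$$

\noindent\emph{Step 2: $\eps$ is small.}
Put $\theta=\theta_0-\iota I\kappa$, so that $\theta_t=-\iota\Psi$ and $\theta_x=l-\iota\kappa$. Equations \eqref{INT}--\eqref{NL} give the momentum balance
$$
\rho_1(\e^{\i\theta}V)_t=\big(\e^{\i\theta}(N+\i Q)\big)_x+\rho_1\e^{\i\theta}(G_W+\i G_\Phi).
$$
Consider $\Omega=\e^{-\i\theta}I^*(\e^{\i\theta}V)$. Clearly $\iota\|\Omega\|_\infty\le c$. Since
$$
I^*(\e^{\i\theta}\Phi)=-\e^{\i\theta}S_2-\i I^*(\theta_x\e^{\i\theta}S_2),
$$
we also have $\|\Omega\|^2\le cE$. Therefore $\Re\Omega_x=-W+(l-\iota\kappa)\Im\Omega$ is controlled. Moreover, by Step 1,
$$
\rho_1\Omega_t+N+\i Q=\i\iota\rho_1\Psi\Omega+\rho_1\e^{-\i\theta}I^*\big(\e^{\i\theta}(G_W+\i G_\Phi)\big)
$$
is small. As $q(0)=\Omega(\ell)=0$, we obtain
$$
0\approx\rho_1\frac\d{\d t}\l\rho_3\xi+\gamma\eps,\Re\Omega\r
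\approx\rho_1\l q,\Re\Omega_x\r-\l\rho_3\xi+\gamma\eps,N\r\approx-\gamma k_0\|\eps\|^2 .
$$

\noindent\emph{Step 3: $\kappa$ and $\|F\|_1$ are small.}
In \eqref{NL}, every monomial of $F_\Phi$ and $F_\Psi$ contains one of the small factors $\Psi,\eps,N$. Hence, in the identity
$$
(\rho_1S_2+\rho_2\Psi)_t=M_x+\big\{\rho_2F_\Psi-I^*(lN+\rho_1F_\Phi)\big\},
$$
the $L^1$-norm of the braces is small. Recalling that $M(\ell)=0$, we deduce that
\begin{equation}\label{test}
\l\rho_1S_2+\rho_2\Psi,Y_t\r\approx\l M,Y_x\r\qquad\text{if } Y|_{x=0}=0\text{ and }\|Y_x\|^2\le cE .
\end{equation}
Take $Y=I(\rho_3\vartheta+\gamma\kappa)$, for which $Y_t=-p$. This gives $\gamma b\|\kappa\|^2\approx0$. Now every monomial in \eqref{NL} has a small factor, so $\|F\|_1$ is small.

\smallskip
\noindent\emph{Step 4: $W$ is small.}
Let $Z=\e^{-\i\theta_0}I\big(\e^{\i\theta_0}(\eps+\i\sigma-\i I\kappa)\big)$. Integrating by parts the term containing $\sigma=\partial_xS_1$, we get $\|Z\|^2\le cE$. Thus $\Re Z_x=\eps+l\Im Z$ satisfies the same bound. By \eqref{INT}, the function $Z_t-V=\e^{-\i\theta_0}I(\e^{\i\theta_0}(F_\eps+\i F_\sigma))$ is small. Multiplying
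$$
(\rho_1W-l\rho_2\Psi)_t=(N-lM)_x+l'M+\rho_1F_W-l\rho_2F_\Psi
$$
by $\Re Z$, which vanishes at $x=0$, we find
$$
\rho_1\|W\|^2\approx\l\rho_1W-l\rho_2\Psi,\Re Z_t\r\approx\l N-lM,\Re Z_x\r\approx0 .
$$

\noindent\emph{Step 5: $\bS$ is small.}
We now know that $\bd$ is small. By \eqref{Seq}, so are $\partial_tS_1-\partial_xS_2$ and $\rho_1\partial_tS_2-k\partial_xS_1$. Put $P=I^*S_1$. Then $P_x=-S_1$, and $P_t+S_2$ is small. The choice $Y=xP$ in \eqref{test} gives $\int_0^\ell xS_2^2\approx0$. Differentiating in time the functionals $\l S_2,P\r$, $\l S_2,xP\r$ and $\l x(\ell-x)S_1,S_2\r$, we obtain in turn
\begin{gather*}
k\|S_1\|^2\approx\rho_1\|S_2\|^2,\qquad
\int_0^\ell xS_1^2\approx\l S_1,P\r=\tfrac12P(0)^2,\\
\int_0^\ell(\ell-2x)(kS_1^2+\rho_1S_2^2)\approx0 .
\end{gather*}
The last two relations imply
$$
\ell\rho_1\|S_2\|^2+k\big(\ell\|S_1\|^2-P(0)^2\big)\approx0 .
$$
Both terms are nonnegative, because $P(0)=\int_0^\ell S_1$. Hence $S_2$ is small, and so is $S_1$ by the first relation.
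\end{proof}

In particular, \eqref{EN} and \eqref{obs2} show that every finite-energy solution with $\|u_0\|_\H\le R$ satisfies
\begin{equation}\label{glob}
\int_0^\infty(E+\Gamma)\le c_R\|u_0\|_\H^2 .
\end{equation}

\section{Proof of Theorem \ref{EXP}}\label{s:exp}

In the resonant case the shear variables themselves can be estimated.

\begin{lemma}\label{SHEAR}
Assume \eqref{RES}. Every $F$-solution satisfies $\|\bs\|_J\le cD$, where
$$
D^2=\sup_J\|u\|_\H^2+\int_J(E+\Gamma)+\|F\|_J^2 .
$$
\end{lemma}

\begin{proof}
Let $z_\pm$ and $Z_\pm$ be the modes of $\bs$ and $\bS$, and write $L=L_{\lambda_0}$. Choose an eigenvector $v$ with eigenvalue $\lambda_0$, in the bending block if $\chi_g=0$ and in the axial block otherwise. Let $\sigma_+$ be the strain entry of $v_+$, and let $\kappa_v,\eps_v$ be the bending and axial strain entries of $v$. Since $v_+,v\in\V_{\lambda_0}$, the formula for $C$ gives
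$$
\alpha(x):=(Cv_+,v)=\rho_1\lambda_0^3\,\sigma_+\big(\kappa_v+2l(x)\eps_v\big).
$$
By Lemma~\ref{ALG}(i) and \eqref{RES}, we have $\alpha\not\equiv0$. Set
$$
z=(y,v)-\frac{(Cv_-,v)}{2\lambda_0}Z_- .
$$
As $LZ_-=L_{-\lambda_0}Z_-+2\lambda_0z_-$, equations \eqref{HYP} and \eqref{Seq} give
$$
\|z\|_J+\|Lz-\alpha z_+\|_J+\|Lz_+\|_J\le cD .
$$
Let $\beta=x(\ell-x)\alpha^2$. Integrating $L\big(x(\ell-x)\alpha zz_+\big)$ over $(0,\ell)\times J$, we get
$$
\iint\beta z_+^2\le cD(D+\|z_+\|_J).
$$
Let $\bar\beta>0$ be the mean of $\beta$. The function $\phi=I(1-\beta/\bar\beta)$ vanishes at both ends. Integrating $L(\phi z_+^2)$, we obtain
$$
\iint(1-\beta/\bar\beta)z_+^2\le cD(D+\|z_+\|_J).
$$
The two inequalities yield $\|z_+\|_J\le cD$. Changing the sign of $\lambda_0$ gives the same bound for $z_-$.
\end{proof}

Let now $u=\Sigma(\cdot)u_0$ with $\varrho=\|u_0\|_\H\le R$, and let $J=[0,T]$. Put $X=\|\bs\|_J+\|B(y)\|_J$. Since $B(y)=B(\bd,y+\bs)$, estimates \eqref{BIL} and \eqref{LIP} give $\|B(y)\|_J\le c_R[\bd]_J$. By Lemma~\ref{TR}(i), \eqref{HYP} and \eqref{glob},
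$$
[\bd]_J^2\le c_R\varrho^2+c\|\bd\|_J(X+\varrho)\le c_R\,\varrho(\varrho+X).
$$
Together with Lemma~\ref{SHEAR}, this gives $X^2\le c_R\varrho(\varrho+X)$, whence $X\le c_R\varrho$. Using \eqref{gam}, \eqref{glob} and the monotonicity of the energy, we arrive at
$$
T\|u(T)\|_\H^2\le\int_0^T\|u\|_\H^2\le c_R\|u_0\|_\H^2\qquad\text{for all }T>0 .
$$
Hence $u$ enters the unit ball in a time depending only on $R$. From then on, the same inequality with $R=1$ shows that its norm is at least halved over every interval of a fixed structural length. \qed

\section{Estimates for Nonresonant Beams}\label{s:non}

For resonant beams, Theorems~\ref{STAB} and \ref{POL} follow from Theorem~\ref{EXP}. From now on we assume that \eqref{RES} fails. Thus $\chi_g\ne0$, and either $\chi_h\ne0$ or $l\equiv0$.

We first remove $\bs$ from the linear part of the equation for $\bd$. Define a linear map $K(x)$, from the shear block to the other two, by
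$$
(\Lambda\mp\lambda_0)Kv_\pm=Cv_\pm .
$$
This is solvable by Lemma~\ref{ALG}(i). When $l\equiv0$, the axial block of $Cv_\pm$ vanishes and we take the axial block of $K$ equal to zero. The map $K$ is of class $C^1$, and $\Lambda K-K\Lambda=C$ on the shear block. By \eqref{HYP} and \eqref{Seq}, the function
$$
\tilde\bd=\tilde\bb+\tilde\ba=\bd-K\bS
$$
solves
\begin{equation}\label{deq}
\tilde\bd_t+\Lambda\tilde\bd_x=F_\bb+F_\ba+f-\Lambda K_x\bS-K\I(C\bd+F_\bs).
\end{equation}
The bending block $K_\bb$ of $K$ is constant. Since the $\kappa$-entry of $Cv_\pm$ is zero, the entries of $K_\bb v_\pm$ satisfy $\Psi=\mp\lambda_0\kappa$. In other words,
\begin{equation}\label{Knull}
K_\bb v_\pm\in\V_{\pm\lambda_0}.
\end{equation}

For an $F$-solution on $J$ we introduce the seminorms
\begin{align*}
m_J(u)&=\sup_J\|u\|_\H+[y]_J^\loc+\Big(\int_J(E+\Gamma)\Big)^{1/2},\\
n_J(u)&=[\bS]_J+[\tilde\bd]_J+\|F_\bs\|_J ,
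\end{align*}
which are finite by Lemma~\ref{TR}(i). We omit the subscript $J$ when it is clear. If $u$ is a finite-energy solution or a $0$-solution, with $\|u(t_0)\|_\H\le R$, then \eqref{loc}, \eqref{LIP} and Proposition~\ref{OBS} give
\begin{equation}\label{mbound}
m_J(u)\le c_R\|u(t_0)\|_\H .
\end{equation}
We say that $u$ is \emph{of class $R$} on $J$ if it is a $0$-solution, or the difference of two finite-energy solutions of norm at most $R$ on $J$. One of the two may be zero.

\begin{lemma}\label{NM}
If $u$ is of class $R$, then $n(u)\le c_R\,m(u)$.
\end{lemma}

\begin{proof}
We have $F=B(y',y)$, where $u'=0$ for a $0$-solution, and $u'=u^1+u^2$ if $u=u^1-u^2$. Write $m=m(u)$. By \eqref{mbound}, $m(u')\le c_R$. The block structure of $B$ gives $|F|\le c(|y'||\bd|+|y||\bd'|)$, so that
\begin{equation}\label{F1}
\int_J\|F\|_1^2\le c\,m(u')^2m^2 .
\end{equation}
Thus $[\bS]_J\le c_Rm$ by \eqref{Sest}. Moreover, the last three terms of \eqref{deq} have norm at most $c_Rm$ in $L^2(J;L^2)$.

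Let $z$ be a mode of $\tilde\bb$, with speed $\lambda$. Since $\chi_g\ne0$, we have $\lambda\ne\pm\lambda_0$. Using $|F_\bb|\le c(|\bs'||\bd|+|\bs||\bd'|)$ and Lemma~\ref{TR}(iii), we find
$$
\iint|z||F_\bb|\le c\|z\bs'\|_J\|\bd\|_J+c\|z\bs\|_J\|\bd'\|_J\le c_R\,m\,[z]_{\lambda,J}.
$$
Lemma~\ref{TR}(i) now gives $[z]^2_{\lambda,J}\le c_Rm^2+c_Rm[z]_{\lambda,J}$. Therefore
\begin{equation}\label{bend}
[\bS]_J+[\tilde\bb]_J\le c_Rm .
\end{equation}
Applying this bound to $u^1$ and $u^2$ separately, we also get $[\bS']_J+[\tilde\bb']_J\le c_R$.

Next, $F_\bs+F_\ba=B(\bb,y')+B(\bb',y)$. By \eqref{Knull}, the function $\bb=\tilde\bb+K_\bb\bS$ is a sum of terms $zv$, where $z$ is a mode of $\tilde\bb$ or $\bS$ with speed $\lambda$, and $v\in\V_\lambda$. The same holds for $\bb'$. Lemmas~\ref{ALG}(ii) and \ref{TR}(iii), together with \eqref{bend}, then give $\|F_\bs\|_J+\|F_\ba\|_J\le c_Rm$. A last application of Lemma~\ref{TR}(i) to \eqref{deq} yields $[\tilde\ba]_J\le c_Rm$.
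\end{proof}

The next estimate is the core of the nonresonant case. Its constant does not depend on the length of $J$.

\begin{lemma}\label{TRI}
Let $u^1,u^2,u^3$ be of class $R$, and put $m_i=m(u^i)$, $n_i=n(u^i)$. Then
$$
\Big|\iint\big(B(y^1,y^2),y^3\big)\Big|\le c_R\,(n_1m_2+m_1n_2)\,m_3 .
$$
\end{lemma}

\begin{proof}
Insert $y^i=\bs^i+\tilde\bd^i+K\bS^i$ and expand in modes. By the block structure of $B$, the integral is a finite sum of terms
$$
\mathcal T=\iint\beta(x)\,z_iz_jz_k,\qquad\{i,j,k\}=\{1,2,3\},
$$
with bounded structural coefficients $\beta$. Here $z_i$ is a mode of $\bs^i$, while $z_j$ is a mode of $\tilde\bd^j$ or $\bS^j$, and $z_k$ is a mode of $\tilde\bd^k$ or $\bS^k$. One of the last two factors comes from the bending block, and the other from the axial block. We label them so that $k\ne3$. It is enough to prove that $|\mathcal T|\le c_Rm_im_jn_k$. Recall that $n_i\le c_Rm_i$ and $n_j\le c_Rm_j$ by Lemma~\ref{NM}.

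Suppose that the speed of $z_j$ differs from that of $z_i$. Then Lemma~\ref{TR} gives
$$
|\mathcal T|\le c\|z_iz_j\|_J\|z_k\|_J\le c\,m_in_jn_k .
$$
The same bound holds if the speed of $z_k$ differs from that of $z_i$.

We may thus assume that the three speeds equal the same $\lambda=\pm\lambda_0$. Since $\chi_g\ne0$, the bending factor is a mode of a shear potential. If the axial factor is a mode of some $\tilde\ba$, then the three vectors that determine $\beta$ belong to $\V_\lambda$ by \eqref{Knull}, and $\beta=0$ by Lemma~\ref{ALG}(ii).

There remains the case in which both $z_j$ and $z_k$ are modes of shear potentials. Let $T_*=2\ell/\lambda_0$, and write $z^+(t)=z(t+T_*)$ and $\Delta z=z^++z$. The system $\bs_t+\Lambda\bs_x=0$, with $\Phi(0)=\sigma(\ell)=0$, generates a unitary group with frequencies $\lambda_0(n+\frac12)\pi/\ell$, $n\in\mathbb Z$. At time $T_*$ this group equals minus the identity. Duhamel's formula therefore gives, for any $F$-solution,
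$$
\|\Delta\bS(t)\|_\infty\le c\|\Delta\bs(t)\|\le c\int_t^{t+T_*}\big(\|\bd\|+\|F_\bs\|\big).
$$
Consequently, if $|J|>T_*$,
\begin{equation}\label{anti}
\int_{t_0}^{t_1-T_*}\big(\|\Delta\bs\|^2+\|\Delta\bS\|_\infty^2\big)\le c\,n(u)^2 .
\end{equation}
Put $\phi(t)=\int_0^\ell\beta z_iz_jz_k$. As $\|z_j\|_\infty\le cm_j$, the integral of $|\phi|$ over a subinterval of length at most $T_*$ is bounded by $cm_im_jn_k$. This settles the case $|J|\le T_*$. Otherwise,
$$
2|\mathcal T|\le c\,m_im_jn_k+\int_{t_0}^{t_1-T_*}|\Delta\phi| .
$$
The identity
$$
\Delta(z_iz_jz_k)=(\Delta z_i)z_j^+z_k^+-z_i(\Delta z_j)z_k^++z_iz_j\Delta z_k
$$
shows that
$$
|\Delta\phi|\le c\,m_j\|\Delta z_i\|\|z_k^+\|+c\,m_i\|\Delta z_j\|_\infty\|z_k^+\|+c\,m_i\|z_j\|\|\Delta z_k\|_\infty .
$$
By \eqref{anti} and Lemma~\ref{TR}(ii), the integral of the right-hand side is at most $c(n_im_j+m_in_j)n_k$. This is the required bound.
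\end{proof}

As a consequence, we can compare the nonlinear and the linear flows over arbitrarily long times. Let $u$ be a finite-energy solution with $\|u(t_0)\|_\H\le R$, and let $\hat u(t)=\e^{(t-t_0)\A}u(t_0)$, with field $\hat y$. The difference $u-\hat u$ is a $B(y)$-solution vanishing at $t_0$. By \eqref{ENF}, \eqref{cons}, \eqref{mbound} and Lemma~\ref{TRI},
\begin{equation}\label{COMP}
\|u(t_1)-\hat u(t_1)\|_\H^2\le-2\iint(B(y),\hat y)\le c_R\,n_J(u)\,\|u(t_0)\|_\H^2 .
\end{equation}

\section{Proof of Theorem \ref{STAB}}\label{s:stab}

We begin with the linear semigroup. Let $u=\e^{t\A}u_0$ with $u_0\in\D(\A)$. Both $u$ and $u_t$ are $0$-solutions, and the shear potential of $u_t$ is $\bS_t$. By \eqref{obs1}, the functions $\bd$ and $\bS_t$ belong to $L^2(0,\infty;L^2)$. Equation \eqref{Seq} gives $\Lambda\bs=\I C\bd-\bS_t$, so the same holds for $\bs$. By \eqref{gam}, the nonincreasing function $\|u\|_\H^2$ is integrable, and thus tends to zero. By density, $\e^{t\A}u_0\to0$ for every $u_0\in\H$.

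Let now $u=\Sigma(\cdot)u_0$ with $\|u_0\|_\H\le R$. By Lemma~\ref{NM} and \eqref{mbound}, $n_{[0,t]}(u)$ is bounded independently of $t$. Hence $F_\bs\in L^2(0,\infty;L^2)$. Moreover, by monotone convergence, the function
$$
\alpha\mapsto\operatorname*{ess\,sup}_{t\ge0}|z(\alpha+\lambda t,t)|
$$
belongs to $L^2(\R)$ for every mode $z$ of $\bS$ or $\tilde\bd$, with speed $\lambda$. A line $x=\alpha+\lambda t$ meets $[0,\ell]\times[t_0,\infty)$ only if $|\alpha|\ge|\lambda|t_0-\ell$. It follows that
$$
n_\infty(t_0):=\sup_{t_1>t_0}n_{[t_0,t_1]}(u)\to0\qquad\text{as }t_0\to\infty .
$$
Letting $t_1\to\infty$ in \eqref{COMP} and using the first part of the proof, we get
$$
\limsup_{t\to\infty}\|u(t)\|_\H^2\le c_R\,n_\infty(t_0).
$$
Since $t_0$ is arbitrary, the limit is zero. \qed

\section{Proof of Theorem \ref{POL} - Decay Rate}\label{s:rate}

For solutions of small energy, estimate \eqref{LIP} can be made uniform in time.

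\begin{lemma}\label{UNI}
There is a structural $R_0\in(0,1]$ such that any two finite-energy solutions with $\|u^1(t_0)\|_\H,\|u^2(t_0)\|_\H\le R_0$ satisfy
$$
m_J(u^1-u^2)\le c\|u^1(t_0)-u^2(t_0)\|_\H\qquad\text{for every }J=[t_0,t_1].
$$
\end{lemma}

\begin{proof}
The difference $u=u^1-u^2$ has source $F=B(y^1,y)+B(y^2,y)$, and $m(u^i)\le cR_0$ by \eqref{mbound}. From \eqref{LIP}, \eqref{obs1} and \eqref{F1},
$$
m(u)^2\le c\Big(\sup_J\|u\|_\H^2+\int_J\Gamma\Big)+cR_0^2\,m(u)^2 .
$$
By \eqref{ENF} and Lemmas~\ref{NM} and \ref{TRI}, applied on the intervals $[t_0,t]$, the expression in parentheses is at most $c\|u(t_0)\|_\H^2+cR_0\,m(u)^2$. The claim follows by taking $R_0$ small.
\end{proof}

\begin{lemma}\label{ENTER}
For every $R>0$ there is $T_R$ such that $\|\Sigma(T_R)u_0\|_\H\le R_0$ whenever $\|u_0\|_\A\le R$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u^n$ with $\|u^n(0)\|_\A\le R$ and $\|u^n(n)\|_\H>R_0$. On each rectangle $(0,\ell)\times(0,T)$, the derivatives $y^n_t$ are bounded in $L^2$ by Lemma~\ref{REG}. So are the derivatives $y_x^n$, by \eqref{HYP}, \eqref{BIL} and the invertibility of $\Lambda$. Passing to a subsequence, we may assume that $u^n(0)\rightharpoonup u_0$ weakly in $\H$, and that $y^n\to y$ in $L^4$ of every such rectangle. Then $B(y^n)\to B(y)$ in $L^2$. Taking weak limits in \eqref{DUH}, we see that $y$ is the field of $\Sigma(\cdot)u_0$.

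For $n\ge T$, relations \eqref{EN} and \eqref{gam} give
$$
TR_0^2\le\int_0^T\|u^n\|_\H^2\le c\int_0^T\|y^n\|^2+cR^2 .
$$
Let $n\to\infty$, divide by $T$, and let $T\to\infty$. By Theorem~\ref{STAB} we obtain $R_0=0$, a contradiction.
\end{proof}

Let $u=\Sigma(\cdot)u_0$ with $\|u_0\|_\A\le R$. For $\delta\in(0,1]$, we apply Lemma~\ref{UNI} to $u$ and $u(\cdot+\delta)$, starting at time $T_R$. Together with Lemma~\ref{REG}, it gives
$$
\int_{T_R}^\infty\|\bS(t+\delta)-\bS(t)\|^2\,\d t\le c\|u(T_R+\delta)-u(T_R)\|_\H^2\le c_R\delta^2 .
$$
Thus $\int_{T_R}^\infty\|\bS_t\|^2\le c_R$. Since $\|F_\bs\|_1\le c_R\|\bd\|$, equation \eqref{Seq} yields $\|\bs\|\le c\|\bS_t\|+c_R\|\bd\|$. Using \eqref{gam} and \eqref{glob}, we conclude that
$$
t\|u(t)\|_\H^2\le\int_0^\infty\|u\|_\H^2\le c_R ,
$$
which is \eqref{rate}. \qed

\section{Proof of Theorem \ref{POL} - Optimality}\label{s:opt}

We first show that, in the linear problem, a shear pulse of width $\delta$ keeps most of its energy for a time of order $\delta^{-2}$.

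\begin{lemma}\label{LOW}
For every $T\ge1$ there is $u_0\in\D(\A)$ such that
$$
\|u_0\|_\H=1,\qquad\|u_0\|_\A\le c\sqrt T,\qquad\|\e^{T\A}u_0\|_\H\ge\tfrac34 .
$$
\end{lemma}

\begin{proof}
Fix a nonzero $\phi\in C_c^\infty(0,\ell)$. For $\delta\in(0,1]$, let $\hat u_0$ be the state whose only nonzero entry is $\sigma=\sigma_0(x)=\delta^{1/2}\phi(x/\delta)$. Then $\|\hat u_0\|_\H\le c\delta$. The state $u_0=\A\hat u_0$ has entries
$$
\Phi=k\sigma_0'/\rho_1,\qquad\Psi=-k\sigma_0/\rho_2,\qquad W=-lk\sigma_0/\rho_1,
$$
all the others being zero. Hence $u_0\in\D(\A)$, with $\|u_0\|_\H\ge1/c$ and $\|u_0\|_\A\le c/\delta$. Put
$$
\hat u=\e^{t\A}\hat u_0,\qquad u=\hat u_t=\e^{t\A}u_0,\qquad J=[0,T],\qquad D=\delta\sqrt T .
$$
Quantities with a hat refer to $\hat u$, and those without to $u$. Setting $X^2=\sup_J\|\bd\|^2+\int_J\Gamma$, we claim that $X\le cD$.

Lemma~\ref{TR}(i) gives $[\hat y]_J\le cD$. By \eqref{Seq} and \eqref{HYP},
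$$
\bS=-\Lambda\hat\bs+\I C\hat\bd,\qquad\bd=-\Lambda\hat\bd_x+C\hat\bs+\hat f .
$$
The first identity yields $\sup_J\|\bS\|\le c\delta$. The second yields $\|\I C\bd\|_J\le cD$, after an integration by parts whose boundary terms are bounded by Lemma~\ref{TR}(ii). Therefore every mode $Z$ of $\bS$, with speed $\lambda$, satisfies
\begin{equation}\label{low1}
\sup_J\|Z\|+[Z]_{\lambda,J}+\|L_\lambda Z\|_J\le cD .
\end{equation}
Next, \eqref{obs1} gives $\int_JE\le c(X+D)^2$. By \eqref{deq} and Lemma~\ref{TR}(i), every mode $z$ of $\tilde\bd$ or $\bS$, with speed $\lambda'$, satisfies
\begin{equation}\label{low2}
\sup_J\|z\|+[z]_{\lambda',J}+\|L_{\lambda'}z\|_J\le c(X+D).
\end{equation}
Subtracting the balance of the shear energy from \eqref{ENF}, we find
$$
\frac\d{\d t}\Big(\|u\|_\H^2-\int_0^\ell(\bs,\bs)\Big)+\Gamma=2\int_0^\ell\big(C\bS_x,\tilde\bd+K\bS\big).
$$
The quantity being differentiated is at least $\|\bd\|^2/c$, and at $t=0$ it is at most $c\delta^2$. The integrand on the right is a sum of terms $\beta(x)Z_xz$, with $\beta\in C^1$ and $Z,z$ as above. In each of them either $z=Z$ or $\lambda'\ne\lambda$. Indeed, the beam is nonresonant, and axial modes do not occur when $l\equiv0$. In the two cases we use, respectively,
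$$
2Z_xZ=(Z^2)_x,\qquad(\lambda'-\lambda)Z_xz=L_{\lambda'}(Zz)-ZL_{\lambda'}z-zL_\lambda Z .
$$
We integrate by parts over $(0,\ell)\times(0,t)$, with $t\le T$, and apply \eqref{low1}, \eqref{low2} and Lemma~\ref{TR}(ii). This gives $X^2\le cD(X+D)$, which proves the claim.

In particular, $\|u(T)\|_\H^2\ge\|u_0\|_\H^2-c\delta^2T$. We choose $\delta=\delta_0/\sqrt T$, with $\delta_0$ a small structural constant, and normalize $u_0$.
\end{proof}

Let $u_0$ be given by Lemma~\ref{LOW}, and let $\varrho\in(0,1]$. By \eqref{COMP}, Lemma~\ref{NM} and \eqref{mbound},
$$
\|\Sigma(T)(\varrho u_0)-\varrho\,\e^{T\A}u_0\|_\H\le c\varrho^{3/2},
$$
with $c$ independent of $T$. Hence there is a structural $\varrho_0\in(0,1]$ such that
$$
\|\Sigma(T)(\varrho u_0)\|_\H\ge\varrho/2\qquad\text{for all }\varrho\in(0,\varrho_0].
$$
The choice $\varrho=\min\{\varrho_0,R\}$ proves the second relation in \eqref{opt}. The choice $\varrho=\min\{\varrho_0,R/\|u_0\|_\A\}$ proves the first, since $\|u_0\|_\A\le c\sqrt T$. \qed

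\end{document}
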